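\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\ddbar}{\del\delbar}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SP}{{\rm SP}}
\newcommand{\Fa}{\mathcal{F}_\alpha}
\newcommand{\Ka}{K_\alpha}
\newcommand{\Ke}{K_\alpha^{\rm ess}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Semi-positive classes and the Dirichlet problem]
{Semi-positive classes of numerical dimension one and the Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be a $(1,1)$-class of numerical dimension one on a compact K\"ahler manifold, with more than one smooth semi-positive representative. Koike attached a holomorphic foliation to $\alpha$ and described it by a trichotomy. We give a short proof of these results. It rests on solving the Dirichlet problem on domains bounded by level sets of potentials of $\alpha$. The solutions with locally constant boundary values are pluriharmonic and define the foliation, and a dimension count replaces the analytic continuation across critical levels.
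\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected compact K\"ahler manifold of dimension $n$. For $\alpha\in H^{1,1}(X,\R)$, write $\SP(\alpha)$ for the set of smooth closed semi-positive $(1,1)$-forms in $\alpha$. We fix a class of numerical dimension one with at least two such representatives:
\[
\alpha\neq 0,\qquad \alpha^2=0,\qquad \#\SP(\alpha)>1 .
\]
A smooth function $\psi\colon X\to\R$ is called a \emph{potential} if $\theta+\sqrt{-1}\ddbar\psi\geq 0$ for some $\theta\in\SP(\alpha)$. Put
\[
\Ka:=\{x\in X\mid (d\psi)_x=0\ \text{for every potential}\ \psi\}.
\]
This set is compact, and $\Ka\neq X$ by the $\ddbar$-lemma. The purpose of this paper is to give a simpler proof of the main results of Koike \cite{K1}. The first is the following.

\begin{theorem}[Koike]\label{thm:1}
On $X\setminus\Ka$ there is exactly one non-singular holomorphic foliation $\Fa$ of codimension one such that every $\theta\in\SP(\alpha)$ pulls back to zero on every leaf.
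\end{theorem}

The second result describes how $\Fa$ extends over $\Ka$. It uses two notions from \cite{K1}. A \emph{domain} means a connected open set.

\begin{definition}
Let $W\subset X$ be a domain. A continuous function $h\colon\overline W\to[-\infty,+\infty]$ is \emph{$\Fa$-adaptive} if it is real-valued, pluriharmonic and non-constant on $W$, is leafwise constant on $W\setminus\Ka$, and satisfies $h^{-1}(\{\min h,\max h\})=\del W$.

A connected component $K'$ of $\Ka$ is \emph{essential} unless it lies in a domain $W$ such that $W\cap\Ka\Subset W$ and $\overline W$ carries an $\Fa$-adaptive function. We write $\Ke$ for the union of the essential components.
\end{definition}

\begin{theorem}[Koike]\label{thm:2}
The foliation $\Fa$ extends to a possibly singular holomorphic foliation on $X\setminus\Ke$, and one of the following cases occurs.
\begin{description}
\item[Case I] One has $\alpha=\Phi^*\alpha_R$ for a holomorphic surjection $\Phi\colon X\to R$ onto a compact Riemann surface and a K\"ahler class $\alpha_R$ on $R$. Then $\Fa$ is given by the fibers of $\Phi$, and $\Ke=\emptyset$. The set $\Ka$ consists of critical points of $\Phi$ and contains the singular points of all set-theoretic fibers.
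\item[Case II] Case I does not occur, and $\Ke=\emptyset$. Then $X$ is the union of two domains $U_1,U_2$ with $\Fa$-adaptive functions $h_j$ on $\overline{U_j}$. On each component $W$ of $U_1\cap U_2$ one has $h_2=a_Wh_1+b_W$ with $a_W,b_W\in\R$. On $U_j$ the foliation is defined by $\del h_j$, and $\Ka\cap U_j$ is the critical set of $h_j$.
\item[Case III] $\Ke\neq\emptyset$. Then $X\setminus\Ke$ is a domain whose closure carries an $\Fa$-adaptive function $h_\alpha$. On this domain the foliation is defined by $\del h_\alpha$, and $\Ka\setminus\Ke$ is the critical set of $h_\alpha$.
\end{description}
\end{theorem}

The two applications given in \cite{K1} are obtained along the way.

\begin{theorem}[Koike]\label{thm:3}
For $X$ and $\alpha$ as above, $X$ contains uncountably many compact real analytic Levi-flat hypersurfaces.
\end{theorem}

\begin{corollary}[Koike]\label{cor}
Let $Y\neq0$ be an effective divisor on $X$ whose line bundle $[Y]$ satisfies $c_1([Y])^2=0$ in $H^4(X,\R)$. Then $[Y]$ is semi-positive if and only if it is unitary flat on a neighborhood of the support of $Y$.
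\end{corollary}

Note that the hypothesis of the corollary holds for a smooth hypersurface with unitary flat normal bundle, which is the case of \cite[Corollary 1.5]{K1}. The general case is contained in \cite[Theorem 1.1]{K2}. That paper concerns classes of divisors, and we know of no proof of Theorems \ref{thm:1} and \ref{thm:2} other than that of \cite{K1}. Our references to \cite{K1} follow its arXiv version.

In \cite{K1}, a pluriharmonic function is found near a regular level of a potential by solving an ordinary differential equation. Much of the work then goes into continuing it across the critical levels and analyzing its singular points. We instead take a whole domain $D$ bounded by regular levels, and consider the space $\cH(D)$ of harmonic functions on $D$ with locally constant boundary values. Two applications of Stokes' theorem show that these functions are pluriharmonic and leafwise constant, whatever critical levels $D$ contains. This gives Theorems \ref{thm:1} and \ref{thm:3} with no division into cases. Outside Case I, restriction gives an injection $\cH(D)\to\cH(D')$ whenever $D'\subset D$. Since $\dim\cH(D)$ is the number of boundary components, this number is at most two, and the same count supplies the analytic continuation. Cases II and III then correspond to whether or not some connected regular level has connected complement. We do not need Monge--Amp\`ere foliations, the Albanese map, the discreteness of critical values of real analytic functions, or local normal forms at singular points.

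Several ingredients are borrowed. From \cite{K1} we keep the auxiliary function $\log(1+e^\psi)$, the alternative $(a)$/$(b)$ of \S\ref{sec:4}, and the use of the Hodge index theorem to produce elements of $\SP(\alpha)$, which in this generality is credited there to Tosatti. The pluriharmonicity of harmonic functions with locally constant values on a pseudoconvex boundary goes back to Grauert and Riemenschneider \cite{GR}. It is a basic tool in the work of Napier and Ramachandran \cite{NR1,NR2}, where three ends force a map to a Riemann surface; see also \cite{W}. Our bound on the number of boundary components is in the same spirit. The construction of a map to a curve from disjoint divisors is due to Totaro \cite{To} and Pereira \cite{P}, and we follow Pereira in taking a quotient of logarithmic forms. We prove all of these in the form needed here.

In \S\ref{sec:2} we recall the standard tools and derive the basic identities for potentials. In \S\ref{sec:3} we solve the Dirichlet problem and prove Theorems \ref{thm:1} and \ref{thm:3}. The alternative $(a)$/$(b)$ is studied in \S\ref{sec:4}, and Theorem \ref{thm:2} is proved in \S\ref{sec:5}. Corollary \ref{cor}, which depends only on \S\ref{sec:2}, is proved in \S\ref{sec:6}.

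\section{Preliminaries}\label{sec:2}

For $n=1$ the statements are immediate: the leaves are points, and Case I occurs with $\Phi={\rm id}$. So let $n\geq2$, and fix a K\"ahler form $\omega$. We put $d^c:=\frac{\sqrt{-1}}{2}(\delbar-\del)$, so that $dd^cu=\sqrt{-1}\ddbar u$ and $du\wedge d^cu=\sqrt{-1}\del u\wedge\delbar u$.

\subsection{Standard tools}
Besides the $\ddbar$-lemma, the maximum principle, and the theorems of Sard, Ehresmann and Frobenius, we use the following facts.

\smallskip\noindent
\emph{The Dirichlet problem} \cite[Chapter 5]{Ta}. On a compact connected Riemannian manifold with non-empty smooth boundary, a smooth function on the boundary has a unique harmonic extension, and this extension is smooth up to the boundary. For the metric $\omega$, a function $h$ is harmonic when $dd^ch\wedge\omega^{n-1}=0$.

\smallskip\noindent
\emph{The Hodge index theorem} \cite[\S6.3]{V}. The form $q(\beta,\gamma):=\int_X\beta\wedge\gamma\wedge\omega^{n-2}$ on $H^{1,1}(X,\R)$ is negative definite on the $q$-orthogonal complement of $\{\omega\}$.

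\smallskip\noindent
\emph{The identity theorem.} A holomorphic form on a connected manifold is zero if it vanishes at every point of a piece of real hypersurface.

\smallskip\noindent
\emph{Positivity.} At a point, let $\lambda$ be a $(1,0)$-form and let $\theta=\sum_k\sqrt{-1}\mu_k\wedge\overline{\mu_k}$ be a semi-positive $(1,1)$-form. Then
\begin{equation}\label{eq:pos}
\sqrt{-1}\lambda\wedge\overline\lambda\wedge\theta\wedge\omega^{n-2}
=c_n\sum_k|\lambda\wedge\mu_k|^2\,\omega^n,\qquad c_n>0 .
\end{equation}
If this vanishes, then $\lambda\wedge\theta=0$. If in addition $\lambda\neq0$, then $\theta$ is a multiple of $\sqrt{-1}\lambda\wedge\overline\lambda$.

\subsection{On potentials}
For $x\in X\setminus\Ka$, let $E_x$ be the common kernel, in the holomorphic tangent space at $x$, of the Hermitian forms $\theta_x$ with $\theta\in\SP(\alpha)$.

\begin{lemma}\label{lem:pot}
Let $\psi$ be a potential.
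\begin{enumerate}
\item[$(i)$] One has $\del\psi\wedge\theta=0$ for all $\theta\in\SP(\alpha)$, and $\del\psi\wedge dd^c\psi=0$.
\item[$(ii)$] If $(d\psi)_x\neq0$, then $E_x=\ker(\del\psi)_x$. In particular, $E$ is a smooth subbundle of corank one over $X\setminus\Ka$.
\item[$(iii)$] If a $(1,0)$-form $\lambda$ at $x\notin\Ka$ satisfies $\lambda\wedge\theta_x=0$ for all $\theta\in\SP(\alpha)$, then $\lambda$ vanishes on $E_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $dd^c\psi=\theta_1-\theta_0$ with $\theta_0,\theta_1\in\SP(\alpha)$. The function $\chi(t):=\log(1+e^t)$ satisfies $0<\chi'<1$ and $\chi''>0$. Hence
\[
\widehat\theta:=\theta_0+dd^c\chi(\psi)
=(1-\chi'(\psi))\,\theta_0+\chi'(\psi)\,\theta_1+\chi''(\psi)\,d\psi\wedge d^c\psi
\]
belongs to $\SP(\alpha)$, and for every $\theta\in\SP(\alpha)$,
\[
0=q(\alpha,\alpha)=\int_X\widehat\theta\wedge\theta\wedge\omega^{n-2}
\geq\int_X\chi''(\psi)\,d\psi\wedge d^c\psi\wedge\theta\wedge\omega^{n-2}.
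\]
By \eqref{eq:pos}, the last integrand vanishes identically, so $\del\psi\wedge\theta=0$. Taking $\theta=\theta_0,\theta_1$ completes $(i)$. Moreover, where $d\psi\neq0$, every $\theta\in\SP(\alpha)$ is a multiple of $\sqrt{-1}\del\psi\wedge\delbar\psi$, and $\widehat\theta$ is a positive multiple. This gives $(ii)$. For $(iii)$, choose $\psi$ with $(d\psi)_x\neq0$. Then $\lambda\wedge\widehat\theta_x=0$ forces $\lambda\wedge(\del\psi)_x=0$.
\end{proof}

\subsection{On the set $\SP(\alpha)$}

\begin{lemma}\label{lem:hodge}
Let $\beta$ be the class of a non-zero closed semi-positive $(1,1)$-form or of a non-zero effective divisor. If $q(\beta,\alpha)=0$ and $q(\beta,\beta)\geq0$, then $\beta$ is a positive multiple of $\alpha$.
\end{lemma}

\begin{proof}
Put $t:=q(\beta,\{\omega\})/q(\alpha,\{\omega\})>0$. The class $\beta-t\alpha$ is orthogonal to $\{\omega\}$ and has square $q(\beta,\beta)\geq0$. By the Hodge index theorem it is zero.
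\end{proof}

\begin{lemma}\label{lem:cutoff}
Let $u$ be a smooth real function on an open set $U\subset X$ such that $\del u\wedge dd^cu=0$ and $\del u\wedge\theta=0$ for all $\theta\in\SP(\alpha)$. Let $\sigma\geq0$ be a smooth function on $\R$ such that $\eta:=\sigma(u)\,du\wedge d^cu$ is not identically zero and has compact support in $U$. Then a positive multiple of $\eta$, extended by zero, belongs to $\SP(\alpha)$.
\end{lemma}

\begin{proof}
One has $\eta\geq0$, $d\eta=-\sigma(u)\,du\wedge dd^cu=0$, and $\eta\wedge\eta=\eta\wedge\theta=0$. Apply Lemma \ref{lem:hodge}.
\end{proof}

\section{Level sets of potentials and the Dirichlet problem}\label{sec:3}

\subsection{Walls and blocks}
A \emph{wall} is a connected component $H$ of $\psi^{-1}(r)$, where $r$ is a regular value of a potential $\psi$. It is a compact real hypersurface disjoint from $\Ka$. By Ehresmann's theorem it has a \emph{tube}, that is, a neighborhood diffeomorphic to $H\times(-3,3)$ in which $H=H\times\{0\}$ and every slice $H\times\{t\}$ is a wall.

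A \emph{block} is a domain $D$ such that $\overline D$ is a smooth manifold with non-empty boundary $\del D$ and each component of $\del D$ is a wall. Let $b(D)$ be the number of these components. We call $D$ a \emph{cap} if $b(D)=1$ and a \emph{band} if $b(D)=2$.

\begin{lemma}\label{lem:block}
Every point $x\notin\Ka$ lies in a block $D$ with $b(D)\geq2$.
\end{lemma}

\begin{proof}
Take a potential $\psi$ with $(d\psi)_x\neq0$ and a short arc through $x$ along which $\psi$ is strictly increasing. By Sard's theorem, we may assume that $\psi$ takes regular values $r<s$ at the two ends. The component of $\{r<\psi<s\}$ containing $x$ is a block, and its boundary contains both ends of the arc.
\end{proof}

\subsection{Harmonic functions on a block}
For a block $D$, let $\cH(D)$ be the space of smooth real functions on $\overline D$ that are harmonic on $D$ and constant on each component of $\del D$. These constants can be prescribed freely and determine the function, so
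\begin{equation}\label{eq:dim}
\dim\cH(D)=b(D).
\end{equation}

\begin{proposition}\label{prop:key}
Every $h\in\cH(D)$ is pluriharmonic and satisfies $\del h\wedge\theta=0$ for all $\theta\in\SP(\alpha)$. In particular, $\del h$ vanishes on $E$ over $\overline D\setminus\Ka$.
\end{proposition}

\begin{proof}
Let $\iota\colon H\to X$ be the inclusion of a boundary wall, defined by a potential $\psi$, and put $\tau:=\iota^*d^c\psi$. Lemma \ref{lem:pot} $(i)$ and its complex conjugate give $\tau\wedge d\tau=0$ and $\tau\wedge\iota^*\theta=0$. Since $h$ is constant on $H$, there is a smooth function $a$ on $H$ with $dh=a\,d\psi$ at the points of $H$. Hence $\iota^*d^ch=a\tau$, and
\begin{equation}\label{eq:bdry}
\iota^*(d^ch\wedge dd^ch)=a^2\,\tau\wedge d\tau=0,\qquad
\iota^*(d^ch\wedge\theta)=0 .
\end{equation}

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $dd^ch$ with respect to $\omega$. Their sum is zero, so $\sum_{j\neq k}\lambda_j\lambda_k=-\sum_j\lambda_j^2$. By Stokes' theorem and \eqref{eq:bdry},
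\[
\frac{-1}{n(n-1)}\int_D\sum_j\lambda_j^2\,\omega^n
=\int_D(dd^ch)^2\wedge\omega^{n-2}
=\int_{\del D}d^ch\wedge dd^ch\wedge\omega^{n-2}=0 .
\]
Thus $dd^ch=0$. Using Stokes' theorem and \eqref{eq:bdry} again, we obtain
\[
\int_Ddh\wedge d^ch\wedge\theta\wedge\omega^{n-2}
=\int_{\del D}h\,d^ch\wedge\theta\wedge\omega^{n-2}=0 .
\]
So $\del h\wedge\theta=0$ by \eqref{eq:pos}, on $D$ and by continuity on $\overline D$. The last assertion follows from Lemma \ref{lem:pot} $(iii)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:3}]
Let $x\notin\Ka$, and take $D\ni x$ as in Lemma \ref{lem:block}. Let $h\in\cH(D)$ be equal to $0$ on one boundary wall and to $1$ on the others. Then $\del h$ is a closed holomorphic $1$-form on $D$, which is not identically zero. Away from its zeros, $E=\ker\del h$ is holomorphic and involutive.

In suitable coordinates near $x$, write $E=\ker\lambda$, where $\lambda=dz_1+\sum_{j\geq2}a_j\,dz_j$ and the $a_j$ are smooth. We have just seen that $\delbar a_j=0$ and $\lambda\wedge d\lambda=0$ on a dense set, so these equations hold everywhere near $x$. By the Frobenius theorem, $E$ is the tangent bundle of a non-singular holomorphic foliation $\Fa$ on $X\setminus\Ka$. Every $\theta\in\SP(\alpha)$ vanishes on its leaves, by the definition of $E$.

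If a semi-positive Hermitian form restricts to zero on a subspace, then this subspace lies in its kernel. So the tangent bundle of any foliation as in Theorem \ref{thm:1} is contained in $E$, and equals $E$ because the ranks agree. This proves uniqueness.

Finally, almost every $r\in(0,1)$ is a regular value of $h$. For such $r$, the set $h^{-1}(r)$ is a non-empty compact real analytic hypersurface in $D$. It is Levi-flat because $h$ is pluriharmonic.
\end{proof}

\section{Leafwise constant functions on walls}\label{sec:4}

Potentials are leafwise constant by Lemma \ref{lem:pot}, so every wall is a union of leaves of $\Fa$. We distinguish two cases.
\begin{enumerate}
\item[$(a)$] Some wall carries a smooth real function which is leafwise constant but not constant.
\item[$(b)$] On every wall, all smooth leafwise constant real functions are constant.
\end{enumerate}

\subsection{The case $(a)$}

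\begin{proposition}\label{prop:a}
If $(a)$ holds, then $\alpha$ is the pull-back of a K\"ahler class by a holomorphic surjection $f\colon X\to\mathbb{P}^1$.
\end{proposition}

\begin{proof}
Let $k\colon H\to\R$ be a function as in $(a)$. Its critical values form a compact set of measure zero, so $k(H)$ contains an open interval $J$ of regular values. After an affine change of $k$, we may assume that $0,1,2\in J$. By Ehresmann's theorem, a component of $k^{-1}(J)$ is a product over $J$, with compact connected fibers $Y_t$. Each $Y_t$ is a union of leaves and has real codimension two in $X$, so it is a compact leaf. These complex hypersurfaces are disjoint and isotopic. Their common class $\beta$ therefore satisfies $q(\beta,\beta)=0$. Also $q(\beta,\alpha)=0$, since the forms in $\SP(\alpha)$ vanish on $Y_t$. By Lemma \ref{lem:hodge}, $\beta$ is a positive multiple of $\alpha$.

For $j=1,2$, the line bundle $[Y_j-Y_0]$ has zero real Chern class. By the $\ddbar$-lemma it has a Hermitian metric of zero curvature. Let $s_j$ be its meromorphic section with divisor $Y_j-Y_0$, and put $g_j:=\log|s_j|^2$. This function is pluriharmonic off $Y_0\cup Y_j$. The form $\xi_j:=\del g_j$ is meromorphic on $X$, with poles along $Y_0\cup Y_j$. If $w$ is a local equation of $Y_j$, then $\xi_j-dw/w$ is holomorphic.

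By the maximum principle, $g_1$ and $g_2$ are constant on each $Y_t$ with $t\neq0,1,2$. So $\xi_1\wedge\xi_2$ vanishes at all points of these $Y_t$. They fill an open subset of the real hypersurface $H$, and hence $\xi_1\wedge\xi_2\equiv0$. Thus $\xi_2=f\xi_1$ for a meromorphic function $f\not\equiv0$ on $X$. Near a point of $Y_1$ with local equation $w$, the form $\xi_2$ is holomorphic, while $w\xi_1$ is holomorphic and nowhere zero. From $w\xi_2=f\cdot w\xi_1$ we see that $f$ is holomorphic near $Y_1$ and vanishes on $Y_1$.

Let $Z\neq0$ and $P$ be the divisors of zeros and poles of $f$, and let $\gamma$ be their common class. Since $P$ misses $Y_1$, one has $q(\gamma,\alpha)=0$. Since $Z$ and $P$ have no common component,
\[
q(\gamma,\gamma)=\int_{Z\cdot P}\omega^{n-2}\geq0,
\]
with equality only if $Z\cap P=\emptyset$. Lemma \ref{lem:hodge} gives $\gamma=c\alpha$ with $c>0$, so equality does hold. Therefore $f$ is a non-constant holomorphic map to $\mathbb{P}^1$, and $c\alpha=f^*c_1(\mathcal{O}(1))$.
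\end{proof}

Note that one can make the fibers connected by passing to the Stein factorization of $f$.

\subsection{The case $(b)$}
In this subsection we assume $(b)$.

\begin{lemma}\label{lem:count}
The following hold.
\begin{enumerate}
\item[$(i)$] Two walls are either equal or disjoint.
\item[$(ii)$] For blocks $D'\subset D$, restriction defines an injection $\cH(D)\to\cH(D')$. It is bijective if both are bands.
\item[$(iii)$] Every block is a cap or a band, and no band contains a cap.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ By $(b)$, the potential defining one wall is constant on the other. If the walls meet, each therefore contains the other.

$(ii)$ By Proposition \ref{prop:key} and $(b)$, a function $h\in\cH(D)$ is constant on every wall in $\overline D$. So it restricts to an element of $\cH(D')$. Restriction is injective because $h$ is real analytic on the domain $D$. For bands, both spaces have dimension two.

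$(iii)$ By $(ii)$ and \eqref{eq:dim}, $D'\subset D$ implies $b(D)\leq b(D')$. Hence no band contains a cap. Every block contains a band, namely a thin collar of one of its boundary walls, so $b(D)\leq2$.
\end{proof}

\begin{lemma}\label{lem:band}
Let $B$ be a band and let $h\in\cH(B)$ be non-constant.
\begin{enumerate}
\item[$(i)$] On $B$, the function $h$ lies strictly between its two boundary values. It is $\Fa$-adaptive.
\item[$(ii)$] One has $\Ka\cap B=\{x\in B\mid(dh)_x=0\}$.
\item[$(iii)$] One has $\Ke\cap B=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ This follows from the maximum principle and Proposition \ref{prop:key}.

$(ii)$ By $(i)$, $h$ maps $B$ properly onto an open interval $I$. Suppose that $(dh)_x\neq0$. Choose smooth functions $\rho,\sigma$ with compact support in $I$ such that $\rho'(h(x))\neq0$, $\sigma(h(x))>0$ and $\sigma\geq|\rho''|$. By Lemma \ref{lem:cutoff}, the form $\theta:=c\,\sigma(h)\,dh\wedge d^ch$ belongs to $\SP(\alpha)$ for some $c>0$. Since
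\[
\theta+dd^c(c\,\rho(h))=c\,(\sigma+\rho'')(h)\,dh\wedge d^ch\geq0,
\]
the function $c\,\rho(h)$, extended by zero, is a potential. Its differential at $x$ is not zero, so $x\notin\Ka$.

Conversely, let $x\in B$ and let $\psi$ be a potential with $(d\psi)_x\neq0$. A wall of $\psi$ which meets $B$ lies in $B$ by Lemma \ref{lem:count} $(i)$, and $h$ is constant on it by $(b)$. The union of these walls is dense near $x$ by Sard's theorem. So $dh\wedge d\psi=0$ near $x$, and there $h=g(\psi)$ for a smooth function $g$. If $(dh)_x=0$, then the holomorphic form $\del h=g'(\psi)\,\del\psi$ vanishes on the real hypersurface $\{\psi=\psi(x)\}$ near $x$. This would make $h$ constant. Hence $(dh)_x\neq0$.

$(iii)$ Since $\del B$ misses $\Ka$, the set $B\cap\Ka$ is compact, and every component of $\Ka$ which meets $B$ lies in $B$. By $(i)$, such a component is not essential.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:5}

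In \S\ref{sec:5.1} we assume that a map $\Phi$ as in Case I exists, and check the other assertions of that case. If there is no such map, then $(b)$ holds by Proposition \ref{prop:a}. We show that all the assertions of Case II then hold if some wall has connected complement (\S\ref{sec:5.2}), and that all those of Case III hold otherwise (\S\ref{sec:5.3}). In each case, the extension of $\Fa$ to $X\setminus\Ke$ is given by the holomorphic $1$-forms that we exhibit.

\subsection{When $\alpha$ comes from a curve}\label{sec:5.1}
Let $\omega_R$ be a K\"ahler form in $\alpha_R$. Then $\Phi^*\omega_R\in\SP(\alpha)$, so $\Phi$ is constant on the leaves of $\Fa$. Thus the foliation defined by $d\Phi$ extends $\Fa$ to $X$.

For every smooth function $u$ on $R$ and every sufficiently small $\varepsilon>0$, the function $\varepsilon\,u\circ\Phi$ is a potential. Hence all points of $\Ka$ are critical for $\Phi$. Near a point $x\notin\Ka$, take holomorphic coordinates in which the leaves are the levels of $z_1$. Then $\Phi$ is a non-constant holomorphic function of $z_1$ alone. So the set-theoretic fiber through $x$ is $\{z_1=z_1(x)\}$ near $x$, and it is smooth at $x$.

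Finally, compose $\Phi$ with a non-constant meromorphic function on $R$ to obtain $f\colon X\to\mathbb{P}^1$. After a M\"obius transformation, $0$ and $\infty$ are regular values of $f$. The domain $W:=X\setminus f^{-1}(\{0,\infty\})$ then contains the compact set $\Ka$, and $\log|f|$ is $\Fa$-adaptive on $\overline W=X$. Therefore $\Ke=\emptyset$.

\subsection{When some wall does not separate}\label{sec:5.2}
Assume $(b)$, and let $H$ be a wall such that $X\setminus H$ is connected. Using a tube of $H$, put
\[
U_1:=X\setminus(H\times[-1,1]),\qquad U_2:=H\times(-2,2).
\]
The set $U_1$ is homeomorphic to $X\setminus H$. So $U_1$ and $U_2$ are bands, and they cover $X$. Choose non-constant functions $h_j\in\cH(U_j)$. By Lemma \ref{lem:band}, they are $\Fa$-adaptive, their critical sets are $\Ka\cap U_j$, and $\Ke=\emptyset$.

Each of the two components $W$ of $U_1\cap U_2$ is a band. By Lemma \ref{lem:count} $(ii)$, $h_1$ and $h_2$ restrict to non-constant elements of the two-dimensional space $\cH(W)$. Hence $h_2=a_Wh_1+b_W$ on $W$, with $a_W\neq0$. The forms $\del h_1$ and $\del h_2$ thus define a foliation on $X$, which extends $\Fa$ by Proposition \ref{prop:key}.

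\subsection{When every wall separates}\label{sec:5.3}
Assume $(b)$, and assume that every wall has disconnected complement. Let $\Omega$ be the union of all bands. By Lemmas \ref{lem:block} and \ref{lem:count} $(iii)$,
\begin{equation}\label{eq:Omega}
X\setminus\Ka\subset\Omega .
\end{equation}

\subsubsection*{Step 1: an exhaustion of $\Omega$}
Take $m\geq1$ distinct walls. They are disjoint, and the two sides of each lie in different components of its complement. So they cut $X$ into blocks. Consider the graph with these blocks as vertices and the walls as edges. It is connected, and removing any edge disconnects it. By Lemma \ref{lem:count} $(iii)$, each vertex has valence at most two. The graph is therefore a path: \emph{the blocks form a chain consisting of a cap, $m-1$ bands, and another cap.} The part of $X$ between any two of the walls is a band. In particular, the complement of a band is the disjoint union of the closures of two caps.

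Given two bands, cut $X$ along all their boundary walls. A cap of the resulting chain misses the boundaries of the two bands and is contained in neither of them, so it is disjoint from both. Hence both lie in the band between the first and the last wall. It follows that every compact subset of $\Omega$ lies in a band. Also, $\Omega$ contains the closure of each band, by \eqref{eq:Omega}. We can therefore choose bands $B_0\Subset B_1\Subset\cdots$ with union $\Omega$. In particular, $\Omega$ is a domain.

Write $X\setminus B_j=C_j^-\sqcup C_j^+$, where $C_j^\pm$ are closures of caps. Since $B_{j+1}$ contains no cap, each of $C_j^\pm$ meets $X\setminus B_{j+1}$. So the signs can be chosen such that $C_{j+1}^\pm$ lies in the interior of $C_j^\pm$. The sets
\[
M^\pm:=\bigcap_jC_j^\pm
\]
are then non-empty, compact and connected, and $X\setminus\Omega=M^-\sqcup M^+$.

\subsubsection*{Step 2: the function $h_\alpha$}
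By Lemma \ref{lem:count} $(ii)$, a non-constant element of $\cH(B_0)$ extends uniquely to an element of each $\cH(B_j)$. We obtain a pluriharmonic function $h$ on $\Omega$, which restricts to a non-constant element of $\cH(B)$ for every band $B$. By Proposition \ref{prop:key}, $\del h$ defines an extension of $\Fa$ to $\Omega$. By Lemma \ref{lem:band} $(ii)$, the critical set of $h$ is $\Ka\cap\Omega$.

Let $c_j^\pm$ be the value of $h$ on the wall $\del C_j^\pm$. These walls occur in the order
\[
\dots,\ \del C_1^-,\ \del C_0^-,\ \del C_0^+,\ \del C_1^+,\ \dots,
\]
and each lies in the band between its two neighbors. By Lemma \ref{lem:band} $(i)$, the corresponding values are strictly monotone. Replacing $h$ by $-h$ if necessary, we have
\[
\cdots<c_1^-<c_0^-<c_0^+<c_1^+<\cdots .
\]
Put $c^\pm:=\lim_jc_j^\pm\in[-\infty,+\infty]$, and extend $h$ to $X$ by setting $h:=c^\pm$ on $M^\pm$.

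By Lemma \ref{lem:band} $(i)$ again, $c^-<h<c^+$ on $\Omega$. A point of $C_j^+\cap\Omega$ lies in the closure of the band between $\del C_j^+$ and $\del C_k^+$ for some $k>j$. Hence $c_j^+\leq h\leq c^+$ on the neighborhood $C_j^+$ of $M^+$. Likewise $c^-\leq h\leq c_j^-$ on $C_j^-$. So $h$ is continuous on $X$. Its extreme values on $\overline\Omega$ are $c^\pm$, and they are attained exactly on $\del\Omega$. Thus $h_\alpha:=h|_{\overline\Omega}$ is $\Fa$-adaptive.

\subsubsection*{Step 3: the essential components}
It remains to show that $\Ke=M^-\sqcup M^+$. By Lemma \ref{lem:band} $(iii)$, $\Ke$ misses $\Omega$. By \eqref{eq:Omega}, the connected sets $M^\pm$ lie in $\Ka$. They are components of $\Ka$, because the walls $\del C_j^\pm$ miss $\Ka$.

Suppose that $M^+$ lies in a domain $W$ with an $\Fa$-adaptive function $k$. By compactness, $C_j^+\subset W$ for large $j$. By $(b)$, $k$ is constant on the wall $\del C_j^+$. It is then constant on $C_j^+$ by the maximum principle, and on $W$ by real analyticity. This is a contradiction, so $M^+$ is essential. The same argument applies to $M^-$. This completes the proof of Theorem \ref{thm:2}. \qed

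\section{Semi-positivity of the line bundle of a divisor}\label{sec:6}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $s$ be the canonical section of $[Y]$. Suppose that $[Y]$ has a smooth metric with curvature form $\theta\geq0$. The class $\alpha:=\{\theta\}$ is non-zero and has square zero. Locally, $|s|^2=|w|^2e^{-\varphi}$ with $w$ holomorphic and $dd^c\varphi=\theta$. Put $\psi:=\log(1+|s|^2)$. Then $\varphi+\psi=\log(e^\varphi+|w|^2)$ is plurisubharmonic. So $\psi$ is a non-constant potential, and $\#\SP(\alpha)>1$.

Choose a smooth function $\sigma\geq0$ which vanishes near $0$ and is positive at $\psi(x)$ for some $x$ with $(d\psi)_x\neq0$. By Lemmas \ref{lem:pot} $(i)$ and \ref{lem:cutoff}, a positive multiple of $\sigma(\psi)\,d\psi\wedge d^c\psi$ represents $\alpha$. By the $\ddbar$-lemma, it is the curvature form of a metric on $[Y]$. This form vanishes on a neighborhood $V$ of $\{\psi=0\}$, which is the support of $Y$. The metric therefore has local holomorphic frames of norm one on $V$, so $[Y]|_V$ is unitary flat.

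The converse is the standard gluing argument (cf.\ \cite{B}). Take a flat metric on $[Y]$ over a neighborhood $V$ of the support, and put $u:=\log|s|^2$. After shrinking $V$, we may choose $r\in\R$ such that $\{u\leq r\}$ is compact. Let $\chi$ be a smooth convex function which is constant on $(-\infty,r-1]$ and satisfies $\chi(t)=t$ for $t\geq r$. Multiply the flat metric by $e^{-\chi(u)}$. The new metric is smooth and has curvature $dd^c\chi(u)\geq0$. It satisfies $|s|^2=1$ outside $\{u\leq r\}$, and this formula extends it to $X$.
\end{proof}

\end{document}
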